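\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cc}{\mathbb C}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Ee}{\mathbb E}
\newcommand{\cn}{\mathcal N}
\newcommand{\cm}{\mathcal M}
\newcommand{\ct}{\mathcal T}
\newcommand{\ci}{\mathcal I}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cf}{\mathcal F}
\newcommand{\cp}{\mathcal P}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\rk}{rk}

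\title[CFN Networks of Arbitrary Level]{Pfaffians and Rank Constraints for CFN Networks of Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{phylogenetic network, CFN model, phylogenetic invariant, Pfaffian, Gr\"obner basis, circular split system}
\subjclass{92B10, 62R01, 13P10}

\begin{document}

\begin{abstract}
Cummings, Gross, Hollering, Martin, and Nometa proved that a distribution in the Cavender-Farris-Neyman (CFN) model on a sunlet network is recovered from its covariances by Pfaffians, and that the covariances are cut out by $2\times2$ and $3\times3$ minors. They suggested that rank constraints might also describe networks of higher level. We determine exactly which binary networks, of any level, have their distributions determined by covariances: those in which no four leaves display all three quartets. All of these networks satisfy the Pfaffian formula. For every galled level-$k$ network in this class, we give an explicit Gr\"obner basis consisting of minors of size at most $k+2$. Finally, we exhibit a non-galled level-2 network in the class whose variety is not even a component of the locus defined by its rank constraints.
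\end{abstract}

\maketitle

\section{Introduction}

Phylogenetic networks describe evolutionary histories in which lineages merge as well as split. A Markov model on a network is the image of a polynomial map, and the polynomials vanishing on it, its \emph{phylogenetic invariants}, are a basic tool for telling networks apart \cite{GL18}. For group-based models on trees, the ideal of invariants was described by Sturmfels and Sullivant \cite{SS05}. For level-1 networks the problem reduces to sunlets, and the quadratic invariants of sunlets under the Cavender-Farris-Neyman (CFN) model were found in \cite{CHM24}. More recently, ranks of flattenings have been used to settle identifiability and nesting questions for level-1 networks under equivariant models \cite{CFGHS26}. Such rank bounds also exist for general networks \cite{Sul25}, but they are not known to describe the ideal.

Our starting point is the main theorem of Cummings, Gross, Hollering, Martin, and Nometa \cite{CGHMN}. For a network $\cn$ with $n$ leaves, let $U_\cn$ be the affine patch of the CFN variety on which the probabilities sum to $1$, and let $\Omega$ be the skew-symmetric matrix with the covariances of the leaves above its diagonal. They prove that if $\cn$ is a sunlet, then the map to $\Omega$ embeds $U_\cn$, its inverse is given by sub-Pfaffians, and its image is defined by certain $2\times2$ and $3\times3$ minors. In \cite[Section~5]{CGHMN} they propose that networks of higher level may likewise be determined by rank constraints on the covariance matrix, and they give computational evidence for one level-2 network.

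We find the exact range of the first half of this theorem, and extend the second half to every level. Call a network \emph{circular} if all of its displayed trees can be drawn in a disk with one common cyclic order of the leaves, and \emph{galled} if every edge leaving a reticulation is a cut edge. For disjoint sets of leaves $A$ and $B$, put
\begin{equation}\label{eq:kappa}
\kappa_\cn(A,B)=\min\{d(\ca)+d(\cb) ~|~ \ca\supseteq A \text{ and } \cb\supseteq B \text{ are disjoint sets of vertices}\},
\end{equation}
where $d(\ca)$ is the number of edges entering $\ca$ from outside.

\begin{maintheorem}
Let $\cn$ be a binary phylogenetic network with $n\geq4$ leaves.
\begin{enumerate}
\item[(a)] The covariance map $U_\cn\to\Skew_n(\Cc)$ is an embedding if and only if $\cn$ is circular, and this holds if and only if no four leaves display all three quartets. If $\cn$ is circular and its leaves are labeled in cyclic order, then the inverse is given by sub-Pfaffians. If $\cn$ is not circular, then two different distributions in the model have the same covariance matrix.
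\item[(b)] Suppose that $\cn$ is circular, galled, and of level $k$. Then the minors of size $\kappa_\cn(A,B)+1$ of the submatrices $\Omega_{A,B}$, where $A$ and $B$ are disjoint cyclic intervals with $\kappa_\cn(A,B)\leq k+1$, form a Gr\"obner basis for the ideal of the image of $U_\cn$.
\item[(c)] There is a circular level-2 network with seven leaves for which the image of $U_\cn$ is not an irreducible component of the locus defined by all rank constraints on its covariance matrix.
\end{enumerate}
\end{maintheorem}

Every level-1 network is circular and galled, and for sunlets we recover the theorem of \cite{CGHMN} without machine computation. Among galled networks the answer is complete: the whole theorem of \cite{CGHMN} extends to the circular ones, and already its first half fails for the others. Part (b) also confirms the generating set proposed in \cite{CGHMN} for their level-2 example. Part (c) shows that the proposal for general networks fails even when the Pfaffian formula holds.

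Several ingredients come from earlier work. The Pfaffian formula is an analogue of the identity for boundary correlations of planar Ising models \cite{GBK78}. Our treatment of cyclic orders follows Keijsper and Pendavingh \cite{KP13} in reading quartets as parity conditions, and Lemma~\ref{lem:helly} is close to the Kuratowski theorem for pairs of trees in \cite{CSW17}. Formula \eqref{eq:kappa} is a form of trek separation \cite{STD10}. Minors indexed by two arcs, and their relation to disjoint paths, are familiar from electrical networks \cite{CIM98}. The term orders we use go back to \cite{DST95,Sul09}, and were applied to minors for the Gaussian cycle in \cite{CHM23}. The main step in (b) is Lemma~\ref{lem:merge}, which shows that a Gr\"obner basis of minors survives when two neighboring leaves are merged into a hybrid.

Section~\ref{sec:prelim} fixes notation and computes the ranks of covariance submatrices. Parts (a), (b), and (c) are proved in Sections~\ref{sec:pfaffian}, \ref{sec:grobner}, and \ref{sec:counter}, respectively. Section~\ref{sec:discussion} gives a criterion for containment of models and states what remains open.

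\section{Preliminaries}\label{sec:prelim}

This section recalls the combinatorics of networks, describes the CFN model by its moments, and relates it to Gaussian graphical models.

\subsection{Phylogenetic Networks}
A \emph{network} $\cn$ is a directed acyclic graph with a root $\rho$ of in-degree zero and out-degree two, in which every other vertex is a \emph{tree vertex} (in-degree one, out-degree two), a \emph{reticulation} (in-degree two, out-degree one), or a \emph{leaf} (in-degree one, out-degree zero). The leaves are labeled by $[n]$, and we count $\rho$ as a tree vertex. The \emph{blobs} are the components, other than leaves, that remain when all cut edges are deleted. The \emph{level} is the largest number of reticulations in a blob. We call $\cn$ \emph{weakly galled} if every edge leaving a reticulation is a cut edge or ends in another reticulation. Part (b) will be proved for this class, which contains the galled networks.

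A \emph{switching} is a spanning tree obtained by keeping one incoming edge at each reticulation. Removing its unlabeled ends and suppressing vertices of degree two gives a \emph{displayed tree}, which is an unrooted binary tree on $[n]$. A tree \emph{displays the quartet} $ab|cd$ if one of its edges separates $\{a,b\}$ from $\{c,d\}$, and $\cn$ displays the quartets of its displayed trees. A \emph{cherry} of a tree is a pair of leaves with a common neighbor. A binary tree on five leaves has two cherries, and it displays $ab|cd$ exactly when $ab$ or $cd$ is one of them.

We picture a cyclically ordered set as points on a circle, and pairs of points as \emph{chords}. An \emph{interval} is the set of points on an arc. The quartet $ab|cd$ is \emph{noncrossing} if the chords $ab$ and $cd$ do not cross. A cyclic order is \emph{compatible} with a tree if all quartets of the tree are noncrossing. Equivalently, every edge divides the leaves into two intervals, or the order arises from a drawing of the tree in a disk.

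\begin{definition}
A cyclic order of $[n]$ is \emph{compatible} with $\cn$ if it is compatible with every displayed tree. The network is \emph{circular} if such an order exists.
\end{definition}

Networks that can be drawn in a disk with the leaves on the boundary are called \emph{outer-labeled planar}, and they are circular (see \cite[Proposition~2.9]{HAB25}). We do not assume that $\cn$ itself is planar.

\subsection{The Cavender-Farris-Neyman Model}
We use the graphical form of the model, as in \cite{Sul25}. Each vertex $v$ carries a random sign $Y_v$, and $Y_\rho$ is uniform. Every other vertex $v$ selects an incoming edge $e=(u,v)$ with probability $\lambda_e$, copies $Y_u$, and flips it with probability $f_e\in[0,1]$. All choices are independent. Put $\theta_e=\lambda_e(1-2f_e)$. If $v\neq\rho$ and none of $v_1,\dots,v_m$ is $v$ or a descendant of $v$, then
\begin{equation}\label{eq:rec}
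\Ee[Y_vY_{v_1}\cdots Y_{v_m}]=\sum_{e=(u,v)}\theta_e\,\Ee[Y_uY_{v_1}\cdots Y_{v_m}].
\end{equation}
Together with $Y_v^2=1$, this expresses every moment as a polynomial in $\theta$. Odd moments vanish. We write $\sigma_{uv}=\Ee[Y_uY_v]$. On a tree, $\sigma_{uv}$ is the product of the weights $\theta_e$ on the path from $u$ to $v$.

The \emph{Fourier coordinates} of the distribution at the leaves are the moments $q_S=\Ee[\prod_{i\in S}Y_i]$ for even sets $S\subseteq[n]$. The affine patch $U_\cn$, on which $q_\emptyset=1$, is the Zariski closure of the model in these coordinates. The stochastic values of $\theta$ have nonempty interior, so we may let $\theta$ take arbitrary complex values. The variety $U_\cn$ is irreducible, and it contains $U_\ct$ for every displayed tree $\ct$.

Write $x_{ij}=x_{ji}=q_{\{i,j\}}$. Let $\Sigma$ be the symmetric matrix with these entries and unit diagonal, and let $\Omega$ be the skew-symmetric matrix with $\Omega_{ij}=x_{ij}$ for $i<j$. We denote the covariance map by $\pi:U_\cn\to\Skew_n(\Cc)$ and the closure of its image by $W_\cn$. Rescaling the pendant edges shows that $W_\cn$ is \emph{scalable}, meaning that it is preserved by all maps $x_{ij}\mapsto t_it_jx_{ij}$. If $A$ and $B$ are disjoint intervals for the cyclic order $1,\dots,n$, then $\Omega_{A,B}$ and $\Sigma_{A,B}$ differ only by signs of rows or columns. Their minors therefore agree up to sign.

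\subsection{Ranks of Covariance Submatrices}
Consider the Gaussian model $Z_v=\sum_{e=(u,v)}\theta_eZ_u+\varepsilon_v$ on a directed acyclic graph, with independent errors $\varepsilon_v$. A pair $(C_A,C_B)$ of vertex sets \emph{t-separates} $A$ from $B$ if, whenever two directed paths (possibly trivial) run from a common vertex to $A$ and to $B$, the first meets $C_A$ or the second meets $C_B$.

\begin{theorem}[{\cite[Theorem~2.8]{STD10}}]\label{thm:trek}
For generic parameters, the rank of the matrix $(\mathrm{Cov}(Z_a,Z_b))_{a\in A,b\in B}$ is the minimum of $|C_A|+|C_B|$ over all pairs that t-separate $A$ from $B$.
\end{theorem}

\begin{lemma}\label{lem:rank}
For disjoint $A,B\subseteq[n]$, the generic rank of $\Sigma_{A,B}$ on $W_\cn$ is $\kappa_\cn(A,B)$. The rank constraints for disjoint pairs imply those for all other submatrices of $\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, the residuals $Y_v-\sum_e\theta_eY_u$ are uncorrelated, so $(\sigma_{uv})$ is a covariance matrix of the Gaussian model. Conversely, once the $Z_v$ are rescaled to have variance $1$, their covariances satisfy \eqref{eq:rec} for suitable real $\theta$. The two models thus have the same generic ranks, and Theorem~\ref{thm:trek} applies.

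Given $\ca$ and $\cb$ as in \eqref{eq:kappa}, let $C_A$ and $C_B$ be the tails of the edges entering $\ca$ and $\cb$. This pair t-separates, since no vertex lies in both $\ca$ and $\cb$. Conversely, let $(C_A,C_B)$ t-separate. Let $\ca_0$ be the set of vertices with a directed path to $A$ avoiding $C_A$. Form $\ca$ by adding the vertices of $C_A$ that lie in $A$ or send two edges into $\ca_0$, and define $\cb_0$ and $\cb$ in the same way. An edge entering $\ca$ is either the only edge into an added vertex, or the only edge into $\ca_0$ from some other vertex of $C_A$. Hence $d(\ca)\leq|C_A|$, and likewise $d(\cb)\leq|C_B|$. The sets $\ca_0$ and $\cb_0$ are disjoint. Every vertex of $\cb$ lies in $B$ or has a child in $\cb_0$, which is false for the vertices added to $\ca$. By symmetry, $\ca\cap\cb=\emptyset$. This proves the formula.

Now let $A$ and $B$ be arbitrary sets of leaves, and take a minimum t-separating pair. Then $A\setminus C_A$ and $B\setminus C_B$ are disjoint, and $(C_A\setminus A,C_B\setminus B)$ t-separates them. The rank bound for this smaller submatrix implies the bound for $\Sigma_{A,B}$, because restoring a row or column raises the rank by at most one.
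\end{proof}

\section{The Pfaffian Structure of Circular Networks}\label{sec:pfaffian}

In this section we prove the following form of part (a).

\begin{theorem}\label{thm:pfaffian}
For a network $\cn$ with $n\geq4$ leaves, the following are equivalent.
\begin{enumerate}
\item[(i)] The network $\cn$ is circular.
\item[(ii)] For some labeling of the leaves, $q_S=\Pf(\Omega_{S,S})$ on $U_\cn$ for all even $S$.
\item[(iii)] The map $\pi:U_\cn\to\Skew_n(\Cc)$ is a closed embedding.
\item[(iv)] Distinct distributions in the model have distinct covariance matrices.
\item[(v)] There are no four leaves on which $\cn$ displays all three quartets.
\end{enumerate}
A labeling satisfies \emph{(ii)} exactly when the cyclic order $1,\dots,n$ is compatible with $\cn$.
\end{theorem}

We first derive the Pfaffian formula from \eqref{eq:rec}. We then show that (v) forces every five leaves to be circular, and that this local condition produces a global cyclic order. The case of a quartet tree already shows why crossings matter.

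\begin{example}\label{ex:quartet}
Take a tree on four leaves with pendant weights $1$ and interior weight $t$, so that $q_{1234}=1$. Among the three terms of
\[
\Pf(\Omega)=x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23},
\]
the product corresponding to the displayed quartet is $1$ and the other two are $t^2$. Thus $\Pf(\Omega)=q_{1234}$ for the trees $12|34$ and $14|23$, whereas $\Pf(\Omega)=2t^2-1$ for the tree $13|24$.
\end{example}

\subsection{The Pfaffian Formula}

\begin{proposition}\label{prop:pfaffian}
If the order $1,\dots,n$ is compatible with $\cn$, then $q_S=\Pf(\Omega_{S,S})$ for every even set $S$.
\end{proposition}

\begin{proof}
Let $\mathbf v=(v_1,\dots,v_{2m})$ be a sequence of vertices, with repetitions allowed. Call it \emph{good} if no edge of any switching separates $\{v_i,v_k\}$ from $\{v_j,v_l\}$ with $i<j<k<l$. Increasing sequences of leaves are good. Let $P(\mathbf v)$ be the Pfaffian of the skew-symmetric matrix with entries $\sigma_{v_iv_j}$ for $i<j$. We claim that
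\begin{equation}\label{eq:good}
\Ee[Y_{v_1}\cdots Y_{v_{2m}}]=P(\mathbf v)\quad\text{for every good }\mathbf v.
\end{equation}
Rotating $\mathbf v$ by one step applies an odd permutation to the matrix and negates one row and column. So $P(\mathbf v)$, like goodness, is invariant under rotation.

Number the vertices by positive integers that increase along edges, and induct on the sum of the numbers of the $v_i$. The empty sequence satisfies \eqref{eq:good}. Suppose that two cyclically adjacent entries are equal, say $v_1=v_2$. Subtracting the second row and column from the first leaves the first row equal to $(0,1,0,\dots,0)$. Hence $P(\mathbf v)=P(v_3,\dots,v_{2m})$, and the claim follows by induction since $Y_{v_1}^2=1$.

Otherwise, let $v$ be the entry with the largest number. Then $v\neq\rho$, and in any switching the edge into $v$ separates $v$ from all other vertices of $\mathbf v$. Since $\mathbf v$ is good and no two copies of $v$ are adjacent, $v$ occurs only once. For an edge $e=(u,v)$, let $\mathbf v^e$ be the sequence obtained by replacing $v$ with $u$. By \eqref{eq:rec} and the linearity of the Pfaffian in one row and column, each side of \eqref{eq:good} for $\mathbf v$ is the sum over $e$ of $\theta_e$ times the same side for $\mathbf v^e$.

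It remains to check that $\mathbf v^e$ is good. Suppose that an edge $e'$ of a switching violates this. Then $e'$ lies on the path from $\rho$ to an entry of $\mathbf v^e$. None of these paths passes through $v$, so we may change the switching to use $e$ without altering them. Now $u$ and $v$ are on the same side of $e'$, so $e'$ also violates the goodness of $\mathbf v$, a contradiction.
\end{proof}

\subsection{From Quartets to Cyclic Orders}
Given a nonempty family $\cf$ of unrooted binary trees on a set $X$, call a subset of $X$ \emph{circular} if it has a cyclic order compatible with the restrictions of all trees in $\cf$.

\begin{lemma}\label{lem:helly}
If every subset of $X$ with at most five elements is circular, then $X$ is circular.
\end{lemma}

\begin{proof}
By induction we may assume that $|X|\geq6$ and that all proper subsets are circular. Fix $\ct\in\cf$. A \emph{conflict} is a quartet $ac|bd$ displayed by a member of $\cf$ while $\ct$ displays $ab|cd$. Its \emph{support} is the path formed by the edges of $\ct$ that separate $\{a,b\}$ from $\{c,d\}$. We need a drawing of $\ct$ in which all conflicts are noncrossing.

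We first show that it is enough to treat conflicts supported on one edge. Suppose that $\ct'\in\cf$ displays a conflict $ac|bd$ with longer support, and let $e$ be a leaf branching off an inner vertex of that support. Restrict to $\{a,b,c,d,e\}$ and take a compatible cyclic order of this set. It induces the order $(a,b,d,c)$, up to reversal. Since $ab$ and $cd$ are cherries of $\ct$, the leaf $e$ lies between $c$ and $a$ or between $b$ and $d$. By symmetry, assume the former. Then $ac$ is not a cherry of $\ct'$, so $bd$ is. Therefore $\ct'$ displays $ae|bd$ and $ce|bd$, which are conflicts with shorter support. In any cyclic order where both are noncrossing, $a$, $e$, and $c$ lie on the same side of $bd$, so $ac|bd$ is noncrossing too.

Now take an interior edge of $\ct$, with branches $A,B$ at one end and $C,D$ at the other. In a drawing, $A$ is next to exactly one of $C$ and $D$, and this choice can be made independently at each interior edge. With lower case letters denoting leaves of the corresponding branches, a conflict $ac|bd$ requires $A$ to be next to $C$, and a conflict $a'd'|b'c'$ requires $A$ to be next to $D$. So we only have to show that both cannot occur.

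Suppose that they do. Their leaves form a set that is not circular, so this set is $X$. As $|X|\geq6$, we may assume by symmetry that $a\neq a'$. No member of $\cf$ displays $a'c|bd$, since $X\setminus\{a\}$ is circular. Let $\ct'$ display $ac|bd$, and restrict to $\{a,a',b,c,d\}$. Then $bd$ is not a cherry of $\ct'$, so $ac$ is. The cherries of $\ct$ are $aa'$ and $cd$, so the compatible order on these five leaves is $(a',a,c,d,b)$. The second cherry of $\ct'$ is a pair of neighbors in this order and is not $bd$, so it is $a'b$. Thus $\ct'$ displays $ad|a'b$.

Similarly, no member of $\cf$ displays $ad'|b'c'$. A tree displaying $a'd'|b'c'$ therefore has the cherry $a'd'$ on $\{a,a',b',c',d'\}$, and so it displays $a'd'|ab'$. In a compatible order of $X\setminus C$, the sets $A=\{a,a'\}$, $B$, and $D$ are intervals. The quartet $ad|a'b$ puts $a$ next to $D$, while $a'd'|ab'$ puts $a'$ next to $D$. Hence the proper subset $X\setminus C$ is not circular, a contradiction.
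\end{proof}

The next lemma uses that the trees come from a single network. Suppose that two switchings differ only at a reticulation $h$. They have the same subtree below $h$ and the same complementary subtree. Consequently:
\begin{equation}\label{eq:switch}
\text{if they display different quartets on four leaves, exactly one of the four is below $h$.}
\end{equation}
Any two switchings are joined by a sequence of such single changes.

\begin{lemma}\label{lem:five}
If $\cn$ satisfies condition \emph{(v)}, then every set of at most five leaves is circular for the family of displayed trees.
\end{lemma}

\begin{proof}
This is clear for at most four leaves. Given five leaves, let $H$ be the graph whose edges are the cherries of all restricted displayed trees. A triangle or a vertex of degree at least three in $H$ would give all three quartets on some four leaves. So either $H$ is contained in a $5$-cycle, which is then a compatible order, or $H$ is a $4$-cycle with an isolated vertex.

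In the second case exactly two restricted trees occur, with cherries $ab,cd$ and $ac,bd$, and they have no quartet in common. They arise from some two switchings that differ at a single reticulation $h$. But among any five leaves we can find four of which the number below $h$ is not one. This contradicts \eqref{eq:switch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pfaffian}]
Proposition~\ref{prop:pfaffian} gives (i)$\Rightarrow$(ii), and together with Example~\ref{ex:quartet} it gives the last statement. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate, and Lemmas~\ref{lem:helly} and \ref{lem:five} give (v)$\Rightarrow$(i).

For (iv)$\Rightarrow$(v), suppose that all three quartets on $1,2,3,4$ are displayed. Let $U\subseteq\Cc^7$ be the closure of the marginal model on these leaves. Choose two switchings that differ at one reticulation $h$ and display different quartets. By \eqref{eq:switch}, we may assume that leaf $1$ is the only one below $h$, and that the quartets are $12|34$ and $14|23$. The leaves $2,3,4$ span the same tripod in both switchings, and $h$ is joined to the leg of $2$ in one and to the leg of $4$ in the other. The mixtures of these two switchings therefore give the model of the $4$-sunlet, whose closure is the hypersurface $q_{1234}=\Pf(\Omega)$ by \cite[Theorem~3.1]{CGHMN}.

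Thus $U$ contains this hypersurface. It also contains the variety of the tree $13|24$, which does not lie in the hypersurface by Example~\ref{ex:quartet}. Since $U$ is irreducible, $U=\Cc^7$. The marginal model is then a Zariski dense semialgebraic subset of $\Rr^7$, so it has nonempty interior. Hence two stochastic parameter choices give the same six covariances and different values of $q_{1234}$. In both, set $f_e=1/2$ on the pendant edges of all other leaves. The remaining covariances become zero, so (iv) fails.
\end{proof}

\begin{example}
Let $\rho$ have children $p_3$ and $p_4$. Add edges $p_3\to s$ and $p_4\to t$, edges from both $s$ and $t$ to both $p_1$ and $p_2$, and pendant edges $p_i\to i$. This galled level-2 network displays all three quartets, so its covariances do not determine its distributions.
\end{example}

\section{Gr\"obner Bases for Galled Networks}\label{sec:grobner}

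We now turn to the equations of $W_\cn$. A term order on the variables $x_{ij}$ is \emph{circular} if $x_{ij}x_{kl}\succ x_{ik}x_{jl}$ and $x_{il}x_{jk}\succ x_{ik}x_{jl}$ whenever $i,j,k,l$ are in cyclic order. For instance, place the leaves on the unit circle, give $x_{ij}$ the weight $3$ minus the length of its chord, and break ties by any term order.

\begin{theorem}\label{thm:grobner}
Let $\cn$ be a weakly galled level-$k$ network compatible with the cyclic order $1,\dots,n$. Let $G_\cn$ be the set of minors of size $\kappa_\cn(A,B)+1$ of the matrices $\Omega_{A,B}$, where $A$ and $B$ range over disjoint intervals with $\kappa_\cn(A,B)\leq k+1$. Then $G_\cn$ is a Gr\"obner basis of $\ci(W_\cn)$ for every circular term order.
\end{theorem}

The proof builds $W_\cn$ by two operations: gluing two varieties along a leaf, and merging two neighboring leaves. We first show that both preserve Gr\"obner bases of minors. We then show that the variety of each blob is obtained from that of a tree by merging, and finally we bound the size of the minors.

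\subsection{Ladders and Gluing}
Let $X$ be a cyclically ordered set and let $W\subseteq\Cc^{\binom X2}$ be an irreducible variety. For disjoint intervals $A$ and $B$, write $r_W(A,B)$ for the generic rank of $\Sigma_{A,B}$ on $W$. We regard a monomial as a multiset of chords. A \emph{ladder} from $A$ to $B$ is a set of chords joining $A$ to $B$ that are pairwise disjoint, so they neither cross nor share an endpoint. The \emph{minor of a ladder} has its endpoints in $A$ as rows and its endpoints in $B$ as columns. Uncrossing two chords increases a monomial, so in every circular term order the initial monomial of this minor is the ladder itself.

\begin{definition}
Let $\cp$ be a set of pairs of disjoint intervals. A monomial is \emph{$\cp$-standard} for $W$ if, for every $(A,B)\in\cp$, it contains no ladder from $A$ to $B$ with more than $r_W(A,B)$ chords. We say that $\cp$ \emph{controls} $W$ if the $\cp$-standard monomials are linearly independent on $W$.
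\end{definition}

Fix any circular term order. By the division algorithm, $\cp$ controls $W$ if and only if the minors of size $r_W(A,B)+1$ of $\Sigma_{A,B}$, for $(A,B)\in\cp$, form a Gr\"obner basis of $\ci(W)$. Equivalently, no $\cp$-standard monomial is the initial monomial of an element of $\ci(W)$.

The first operation is a version of the toric fiber product \cite{Sul07}. Divide $X$ into two intervals $X_1$ and $X_2$. Let $W_i$ be an irreducible variety on the set $X_i\cup\{z\}$, obtained from $X$ by collapsing the other interval to a point $z$. The \emph{gluing} $W$ is the closure of the image of $W_1\times W_2$ under the map that keeps the coordinates within each $X_i$ and sets $x_{ab}=x_{az}x_{zb}$ for $a\in X_1$ and $b\in X_2$. A pair of intervals in $X_i\cup\{z\}$ \emph{expands} to a pair in $X$ when $z$ is replaced by the collapsed interval. Expansion replaces a row or column by multiples of it, so it does not increase the rank. Also $r_W(X_1,X_2)\leq1$.

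\begin{lemma}\label{lem:glue}
If $\cp_i$ controls $W_i$ for $i=1,2$, then $W$ is controlled by $(X_1,X_2)$ together with the expansions of the pairs in $\cp_1$ and $\cp_2$.
\end{lemma}

\begin{proof}
A standard monomial $m$ pulls back to a product $m_1\otimes m_2$. A ladder in $m_i$ has at most one chord at $z$, so it lifts to a ladder in $m$ for the expanded pair. Hence $m_i$ is $\cp_i$-standard. The chords of $m$ from $X_1$ to $X_2$ pairwise meet. They therefore match their endpoints in $X_1$ to their endpoints in $X_2$ monotonically, both being listed clockwise. So $m$ is determined by $m_1\otimes m_2$. Distinct products of standard monomials are linearly independent on $W_1\times W_2$, and the lemma follows.
\end{proof}

Call $(A,B)$ \emph{wide} if there are two points of the circle, which may or may not belong to $X$, such that $A$ and $B$ consist of the elements of $X$ on the two open arcs between them. For a tree with at most three leaves, $W_\ct$ is the whole space. Repeated gluing shows that for any binary tree with a compatible cyclic order, $W_\ct$ is controlled by the splits of $\ct$. In particular, it is controlled by the wide pairs.

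\subsection{Merging Neighboring Leaves}
Let $u$ and $v$ be neighbors in $X$, and let $\bar X$ be obtained by identifying them to one point $w$. The \emph{merging} $\bar W$ of $W$ is the closure of its image under the linear map that sets $x_{wc}=x_{uc}+x_{vc}$, forgets $x_{uv}$, and keeps the other coordinates.

\begin{lemma}\label{lem:merge}
If $W$ is irreducible, scalable, and controlled by the wide pairs, then so is $\bar W$.
\end{lemma}

\begin{proof}
The first two properties are clear. Let $m$ be a monomial on $\bar X$ that is standard for the wide pairs of $\bar W$. We will distribute its chords at $w$ between $u$ and $v$ so that the result is standard for $W$, and deduce that $m$ is not an initial monomial.

Cut the circle between $u$ and $v$, and write $X=\{0,1,\dots,\ell\}$ with $u=0$ and $v=\ell$. For real numbers $0\leq\alpha<\beta\leq\ell$, put
\[
r(\alpha,\beta)=r_W\big(X\cap(\alpha,\beta),\,X\setminus[\alpha,\beta]\big).
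\]
For $0<c,\beta<\ell$, let $\nu(c,\beta)$ be the largest number of pairwise disjoint chords $ij$ of $m$ with $0<i<\beta<j<\ell$ and $c\notin[i,j]$. Such chords are strictly nested.

\smallskip
\emph{Step 1: three inequalities.} We claim that
\begin{align}
r(0,\beta)+r(\alpha,\beta')&\geq r(\alpha,\beta)+r(0,\beta')
&&\text{for }0<\alpha<\beta\leq\beta'\leq\ell,\label{eq:monge}\\
\nu(c,\beta)+\nu(c',\beta')&\geq\nu(c,\beta')+\nu(c',\beta)
&&\text{for }0<c<c'<\beta<\beta'<\ell,\label{eq:swap}\\
r(\alpha,\beta)&\geq\nu(c,\alpha)+1+\nu(c,\beta)
&&\text{for }0<\alpha<c<\beta<\ell,\ x_{wc}\mid m.\label{eq:std}
\end{align}

For any matrix $M$, the rows in $A$ and the unit vectors indexed outside $B$ span a space of dimension $\rk M_{A,B}+|B^c|$. Submodularity of dimension gives
\[
\rk M_{A,B}+\rk M_{A',B'}\geq\rk M_{A\cap A',B\cup B'}+\rk M_{A\cup A',B\cap B'}.
\]
At a generic point of $W$ this yields \eqref{eq:monge}.

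For \eqref{eq:swap}, regard a chord $ij$ as the point $(i,j)$ of the plane. A family attaining $\nu(c,\beta')$ is the set of inner vertices of a polygonal path from $(c,\ell)$ to $(\beta',\beta')$, along which the first coordinate strictly increases and the second strictly decreases. A family attaining $\nu(c',\beta)$ gives such a path from $(c',\ell)$ to $(\beta,\beta)$. The first path is left of the second at height $\ell$ and right of it at height $\beta'$, so they meet. Exchange the parts below a meeting point. The chords are then redistributed into two strictly nested families, counted by $\nu(c,\beta)$ and $\nu(c',\beta')$, with the same total size.

For \eqref{eq:std}, the chord $wc$ and the two nested families form a ladder of $m$ for the wide pair given by $\alpha$ and $\beta$. The rank of this pair on $\bar W$ is at most $r(\alpha,\beta)$, since merging replaces two columns by their sum.

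\smallskip
\emph{Step 2: the splitting.} Let $c_1\leq\dots\leq c_d$ be the other endpoints of the chords of $m$ at $w$. Call $c$ \emph{blocked} if $\nu(c,\epsilon)\geq r(0,\epsilon)$ for some $\epsilon\in(c,\ell)$. Let $t$ be the largest index with $c_t$ blocked, or $t=0$ if there is none. Let $m'$ be obtained from $m$ by attaching $c_1,\dots,c_t$ to $u$ and the remaining $c_i$ to $v$. By construction,
\begin{equation}\label{eq:free}
\nu(c',\beta)+1\leq r(0,\beta)\quad\text{whenever }x_{vc'}\mid m'\text{ and }c'<\beta<\ell.
\end{equation}
If $t>0$, put $b=c_t$ and fix $\epsilon\in(b,\ell)$ with $\nu(b,\epsilon)\geq r(0,\epsilon)$. Chords $uc$ and $vc'$ of $m'$ satisfy $c\leq b<c'$. From \eqref{eq:std} we get
\begin{equation}\label{eq:blocked}
\nu(b,\alpha)+1\leq r(\alpha,\epsilon)-r(0,\epsilon)\quad\text{for }0<\alpha<b.
\end{equation}

\smallskip
\emph{Step 3: $m'$ is standard for $W$.} Let $L$ be a nonempty ladder of $m'$ for a wide pair $(A,B)$. At least one of the two points defining the pair lies in $(0,\ell)$.

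Suppose first that only one does, say $\alpha$. Then $L$ has at most one chord at $u$ or $v$, since a chord $uc$ with $c>\alpha$ crosses a chord $vc'$ with $c'<\alpha$. If it has none, then $L$ is a ladder of $m$ for the wide pair given by $w$ and $\alpha$, whose matrix is a submatrix of $\Sigma_{A,B}$. So $|L|\leq r_W(A,B)$. If $L$ contains $vc'$, then \eqref{eq:free} gives
\[
|L|\leq\nu(c',\alpha)+1\leq r(0,\alpha)\leq r_W(A,B).
\]
If $L$ contains $uc$, then $\alpha<c\leq b$. By \eqref{eq:blocked}, and by \eqref{eq:monge} with $\beta'=\ell$,
\[
|L|\leq\nu(b,\alpha)+1\leq r(\alpha,\epsilon)-r(0,\epsilon)\leq r(\alpha,\ell)\leq r_W(A,B).
\]

Suppose next that the points are $0<\alpha<\beta<\ell$. Unless $L$ has chords at both $u$ and $v$, it comes from a ladder of $m$, and then $|L|\leq r(\alpha,\beta)$ as in the proof of \eqref{eq:std}. So assume that $L$ contains $uc$ and $vc'$. Then $\alpha<c\leq b<c'<\beta$, and
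\[
|L|\leq\nu(b,\alpha)+2+\nu(c',\beta).
\]
If $\epsilon\leq\beta$, then \eqref{eq:blocked}, \eqref{eq:free}, and \eqref{eq:monge} give
\[
|L|\leq r(\alpha,\epsilon)-r(0,\epsilon)+r(0,\beta)\leq r(\alpha,\beta).
\]
If $\epsilon>\beta$, then $\nu(c',\epsilon)<r(0,\epsilon)\leq\nu(b,\epsilon)$ by \eqref{eq:free}. Hence \eqref{eq:swap} gives $\nu(b,\beta)\geq\nu(c',\beta)+1$, and \eqref{eq:std} gives
\[
|L|\leq\nu(b,\alpha)+1+\nu(b,\beta)\leq r(\alpha,\beta).
\]
Thus $m'$ is standard.

\smallskip
\emph{Step 4: initial monomials.} Suppose that $m$ is the initial monomial of $f\in\ci(\bar W)$ for a circular term order $\succ$. Substitute $x_{wc}=x_{uc}+x_{vc}$ in $f$, and let $f'$ be the part of degree $t$ in the variables $x_{uc}$. Since $W$ is scalable, $f'\in\ci(W)$.

Order the monomials on $X$ first by the exponent of $x_{uv}$, then by comparing under $\succ$ their images under $x_{uc},x_{vc}\mapsto x_{wc}$ and $x_{uv}\mapsto1$, and finally by any circular term order. This term order is circular. Indeed, the second rule handles quadruples not containing both $u$ and $v$, and the other two rules handle the rest. Every way of attaching $t$ of the chords $wc_i$ to $u$, and the others to $v$, occurs in $f'$ with nonzero coefficient. These are the monomials of $f'$ with the largest image, and by uncrossing the largest of them is $m'$. So the standard monomial $m'$ is the initial monomial of $f'$, contradicting the hypothesis on $W$.
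\end{proof}

\subsection{Proof of Theorem~\ref{thm:grobner}}
A blob will be encoded by a \emph{colored tree}. This is an unrooted binary tree $\ct$ together with a surjection $\chi$ from its leaves to a cyclically ordered set $X$ of colors. Its variety $W(\ct,\chi)$ is the closure of the image of $W_\ct$, with coordinates $y_{ab}$, under
\begin{equation}\label{eq:colored}
x_{cc'}=\sum_{\chi(a)=c,\ \chi(b)=c'}y_{ab}\qquad(c\neq c').
\end{equation}
We call $(\ct,\chi)$ \emph{coherent} if every quartet that $\ct$ displays on four different colors is noncrossing in $X$.

\begin{proposition}\label{prop:colored}
If $(\ct,\chi)$ is coherent and has at most $|X|+k$ leaves, then $W(\ct,\chi)$ is controlled by the pairs of rank at most $k+1$.
\end{proposition}

Coherence does not by itself make the color classes into intervals. The next lemma shows that it does so after a reduction.

\begin{lemma}\label{lem:planar}
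Let $(\ct,\chi)$ be coherent with $|X|\geq4$. After deleting some leaves, without changing $W(\ct,\chi)$, the tree can be drawn in a disk so that the color classes are intervals appearing in the order of $X$.
\end{lemma}

\begin{proof}
Suppose that an edge cuts off a branch with exactly two colors $g$ and $h$, and let $p$ be the end of the edge outside the branch. The weights of the branch and of this edge enter \eqref{eq:colored} only through three numbers: the total weights of the paths from $p$ to color $g$, from $p$ to color $h$, and between the two colors. A cherry gives triples $(t_0t_g,t_0t_h,t_gt_h)$, which are dense in $\Cc^3$. So we may keep just one leaf of each color in the branch. In the same way, a branch with one color may be replaced by a leaf. Deleting leaves preserves coherence. We may thus assume that every branch with at least three leaves has at least three colors.

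Fix an interior vertex, and let $S_1,S_2,S_3$ be the color sets of its three branches. Consider the triples of distinct colors in $S_1\times S_2\times S_3$. We claim that they all have the same cyclic orientation. By coherence, changing a single entry preserves the orientation. Suppose that $\mathbf c$ and $\mathbf c'$ have opposite orientations, and choose them to agree in as many places as possible. If some $c_i'$ did not occur in $\mathbf c$, we could substitute it for $c_i$. So $\mathbf c'$ is an odd permutation of $\mathbf c$, say $\mathbf c=(g,h,j)$ and $\mathbf c'=(h,g,j)$.

The first two branches together form a branch with at least four leaves, so $S_1\cup S_2$ contains a color $f\notin\{g,h\}$. We may assume $f\neq j$. Otherwise $S_1\cup S_2=\{g,h,j\}$, and we replace $j$ in both triples by a fourth color, which must lie in $S_3$. Say $f\in S_1$. Then
\[
(g,h,j),\quad(f,h,j),\quad(f,g,j),\quad(h,g,j)
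\]
is a sequence of single changes, a contradiction. This proves the claim.

Draw $\ct$ so that the branches at each interior vertex have this common orientation, choosing arbitrarily if there is no such triple. Any three leaves of distinct colors then appear in the cyclic order of their colors. If some color class were not an interval, two of its leaves $a,a'$ would have leaves of other colors on both arcs between them. We could choose such leaves $b,b'$ on opposite arcs with different colors, and then $(a,b,b')$ and $(a',b,b')$ would have opposite orientations. So the classes are intervals, and they appear in the order of $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:colored}]
Put $W=W(\ct,\chi)$. If $|X|\leq3$, then keeping one leaf of each color shows that $W$ is the whole space. Otherwise, take the drawing from Lemma~\ref{lem:planar}. Then $W$ arises from $W_\ct$ by repeatedly merging neighbors, so the wide pairs control it by Lemma~\ref{lem:merge}. It remains to show that the initial ideal is generated in degree at most $k+2$. For this it suffices to prove that a ladder $L$ whose minor vanishes on $W$ contains such a ladder with at most $k+2$ chords.

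On $W_\ct$, the minor of a ladder is nonzero exactly when the tree paths of its chords are pairwise vertex-disjoint. If they are, give their edges weight $1$ and all other edges weight $0$. Conversely, suppose that a ladder with $s$ chords has nonzero minor. By Lemma~\ref{lem:rank}, no $s-1$ edges separate its rows from its columns, so Menger's theorem gives $s$ edge-disjoint paths between them. These paths are vertex-disjoint because $\ct$ is binary, and by planarity they join the same pairs as the ladder.

A \emph{lift} of a chord $cc'$ is a pair of leaves with colors $c$ and $c'$. Lifting every chord of a ladder on $X$ gives a ladder on the leaves of $\ct$. By multilinearity, the minor of a ladder on $X$ is the sum of the minors of its lifts. There is no cancellation, because different lifts involve different sets of pendant weights. So the minor is nonzero on $W$ exactly when some lift has pairwise disjoint paths.

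At most $k$ colors have more than one leaf, so all but at most $k$ chords of $L$ have a unique lift. List the chords of $L$ in their natural order and cut the list at these uniquely liftable chords, including each of them in both adjoining pieces. Each piece has at most $k+2$ chords. Suppose that all pieces have nonzero minors. Their lifts with disjoint paths then fit together to a lift of $L$ in which consecutive paths are disjoint. Each path divides the disk, and the next one lies strictly on its far side, so all the paths are disjoint. Hence the minor of $L$ is nonzero, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grobner}]
If all leaves lie below one cut edge, we may delete that edge and everything above it without changing the model. So assume that each cut edge has leaves on both sides. They form two intervals, since the edge belongs to every switching. Subdivide each non-pendant cut edge by a vertex $z$. By \eqref{eq:rec}, $\sigma_{ij}=\sigma_{iz}\sigma_{zj}$ for $i$ and $j$ on opposite sides, and the covariances on either side depend only on the weights on that side. Hence $W_\cn$ is an iterated gluing of varieties, one for each blob. The index set $X$ of such a variety is the set of cut edges at the blob, with the induced cyclic order.

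Fix a blob with $j$ reticulations. The edges into a reticulation are never cut edges. Since $\cn$ is weakly galled, no edge of the blob leads from a reticulation to a tree vertex. Therefore the tree vertices of the blob span a tree. Let $\ct$ be this tree with one pendant edge for every other edge of $\cn$ incident to it, and with $\rho$ suppressed if it is present. A pendant edge coming from a cut edge gets that cut edge as its color. Any other pendant edge starts a unique directed route through reticulations to a cut edge, which we take as its color.

Give each pendant edge the product of the weights $\theta_e$ along its route. These products can be chosen independently, and \eqref{eq:rec} shows that the variety of the blob is $W(\ct,\chi)$. If $c$ of the reticulations are followed by cut edges, then $2j-(j-c)=j+c$ pendant edges enter reticulations, and they use $c$ colors. So $\ct$ has $|X|+j\leq|X|+k$ leaves. Routes of different colors pass through different reticulations, so any four of them lie in a common switching. Choosing a leaf of $\cn$ beyond each of the four cut edges shows that $(\ct,\chi)$ is coherent.

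By Proposition~\ref{prop:colored} and Lemma~\ref{lem:glue}, $W_\cn$ is controlled by the pairs of intervals of rank at most $k+1$. Lemma~\ref{lem:rank} identifies the ranks with $\kappa_\cn$.
\end{proof}

\begin{example}
The $n$-sunlet arises from the caterpillar with leaves $u,2,\dots,n,v$ by merging $u$ and $v$ into the leaf $1$. By the path criterion above, the minimal ladders with vanishing minor are $x_{il}x_{jk}$ with $1<i<j<k<l$, and $x_{i_2j_1}x_{1j_2}x_{j_3i_3}$ with $1<i_2<j_1<j_2<j_3<i_3$. Their minors are exactly the generators found in \cite{CGHMN}.
\end{example}

\begin{example}
The level-2 network with eight leaves in \cite[Section~5]{CGHMN} is galled and outer-labeled planar. The generators of its ideal were computed there up to degree four, and it was left unproved that no others are needed. By Theorem~\ref{thm:grobner} the ideal is generated in degree at most four, so that computation is complete.
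\end{example}

\subsection{Equations in Fourier Coordinates}
The quadratic generation of the affine patch, proved for sunlets in \cite{CGHMN}, extends as well.

\begin{corollary}
If $\cn$ is circular and weakly galled, then $\ci(U_\cn)$ is generated by polynomials of degree at most two in the Fourier coordinates.
\end{corollary}

\begin{proof}
Expanding each Pfaffian along its first row gives relations of degree two that eliminate all $q_S$ with $|S|\geq4$. They generate the kernel of the map $q_S\mapsto\Pf(\Omega_{S,S})$. By Theorems~\ref{thm:pfaffian} and \ref{thm:grobner}, it is enough to write $\det\Omega_{A,B}$, for disjoint $A$ and $B$ of equal size, as a quadratic form in sub-Pfaffians. Let $M$ be the principal submatrix of $\Omega$ on $A\cup B$, and let $M'=-DMD$, where $D$ is diagonal with entries $1$ on $A$ and $-1$ on $B$. The expansion of the Pfaffian of a sum gives
\[
\pm2^{|A|}\det\Omega_{A,B}=\Pf(M+M')=\sum_{S}\pm\Pf(M_{S,S})\Pf(M'_{S^c,S^c}),
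\]
where $S$ ranges over the even subsets of $A\cup B$. The sub-Pfaffians of $M'$ agree with those of $M$ up to sign.
\end{proof}

\section{A Level-2 Network Not Defined by Rank Constraints}\label{sec:counter}

In this section we show that circularity alone does not imply Theorem~\ref{thm:grobner}. Let $\cm$ be the network in Figure~\ref{fig:counter}. It consists of the directed paths
\[
\rho\to p_2\to s\to p_1,\qquad \rho\to p_3\to p_4\to h\to p_5\to p_6\to p_7\to p_1,
\]
the edge $s\to h$, and pendant edges $p_i\to i$ for $1\leq i\leq7$. It has level 2 and is outer-labeled planar, so $U_\cm\cong W_\cm$. It is not weakly galled, because of the edge $h\to p_5$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,>=stealth,inner sep=2pt]
\node (r) at (90:2) {$\rho$};
\node (s) at (162:2) {$s$};
\node (h) at (342:2) {$h$};
\foreach \i/\a in {1/198,2/126,3/54,4/18,5/306,6/270,7/234}{
  \node (p\i) at (\a:2) {$p_{\i}$};
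  \node (l\i) at (\a:3.1) {$\i$};
  \draw[->] (p\i)--(l\i);
}
\foreach \x/\y in {r/p2,r/p3,p2/s,p3/p4,h/p5,p5/p6,p6/p7}{\draw[->] (\x)--(\y);}
\foreach \x/\y in {s/h,p4/h,s/p1,p7/p1}{\draw[->,dashed] (\x)--(\y);}
\end{tikzpicture}
\caption{The network $\cm$. Dashed edges enter the reticulations $h$ and $p_1$.}
\label{fig:counter}
\end{figure}

\begin{theorem}\label{thm:counter}
The quartic
\[
F=\det\begin{pmatrix}
x_{13}&x_{14}&x_{15}&x_{16}\\
x_{37}&x_{47}&x_{57}&x_{67}\\
x_{23}&x_{24}&0&0\\
0&0&x_{25}&x_{26}
\end{pmatrix}
\]
vanishes on $W_\cm$. There is an irreducible variety $W'\supset W_\cm$ on which $F$ does not vanish, but on which every submatrix of $\Sigma$ has the same generic rank as on $W_\cm$.
\end{theorem}

\begin{proof}
All polynomials below are homogeneous in each leaf, so we may take the pendant weights to be $1$. Let $\alpha,c,\gamma,\delta$ be the weights of the edges $s\to h$, $p_2\to s$, $p_7\to p_1$, and $s\to p_1$. By \eqref{eq:rec}, $x_{1j}=\gamma x_{7j}+\delta\sigma_{sj}$ for $3\leq j\leq6$. Moreover $(\sigma_{s3},\sigma_{s4})=c\,(x_{23},x_{24})$, and both $(\sigma_{s5},\sigma_{s6})$ and $(x_{25},x_{26})$ are multiples of $(\sigma_{h5},\sigma_{h6})$. So the first row is generically a combination of the other three, and $F$ vanishes on $W_\cm$.

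The displayed trees of $\cm$ are the four caterpillars whose leaves, read along the spine, are
\[
\ct_1:1765234,\qquad\ct_2:1765432,\qquad\ct_3:7651234,\qquad\ct_4:7654321.
\]
Let $A$ and $B$ be disjoint sets of equal size. Restrict one of these words to $A\cup B$ and divide it into consecutive pairs. The corresponding paths are disjoint, so $\det\Sigma_{A,B}$ is nonzero on $W_\cm$ if each pair meets both $A$ and $B$. In that case we say that the tree \emph{works}. For example, $\ct_2$ works for $\Sigma_{27,34}$. Note that if $|A|=|B|=2$, then only one of the three pairings of $A\cup B$ fails.

Let $W'$ be the closure of the set obtained from $W_\cm$ by changing the coordinate $x_{16}$ arbitrarily. It is irreducible. The coefficient of $x_{16}$ in $F$ is $\pm x_{25}\det\Sigma_{27,34}$, which is nonzero on $W_\cm$. So $F$ does not vanish on $W'$.

By Lemma~\ref{lem:rank}, it remains to show that each minor $\det\Sigma_{A,B}$ with $A\cap B=\emptyset$ that vanishes on $W_\cm$ also vanishes on $W'$. We may assume that it involves $x_{16}$, so $1\in A$, $6\in B$, and $|A|\leq3$. If $|A|\leq2$, then $\ct_1$ works when $7\notin A$, and $\ct_3$ works when $7\in A$. So let $|A|=3$.

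Suppose that $7\notin A$. In $\ct_1$ and $\ct_2$, the first pair consists of $1$ and an element of $B$. If $2,3,4$ all lie in $A\cup B$, the two trees pair the remaining four leaves differently, so one of them works. Otherwise $5,7\in A\cup B$, and $\ct_1$ works unless $B=\{5,6,7\}$. In that case, expansion along row $1$ writes the minor in terms of the $2\times2$ minors of $\Sigma_{234,567}$. These vanish on $W'$, since $x_{ij}=\sigma_{ih}\sigma_{hj}$ for $i\in\{2,3,4\}$ and $j\in\{5,6,7\}$.

Suppose that $7\in A$. In $\ct_3$ and $\ct_4$, the first pair is $76$. If $5\in A\cup B$, the two trees pair the remaining four leaves differently, so one of them works. Otherwise both give the pairing $12,34$, which works unless $A=\{1,2,7\}$ and $B=\{3,4,6\}$. For this last minor, set $\gamma=0$ and subtract $\delta c$ times row $2$ from row $1$. The new row is
\[
\big(0,\ 0,\ \delta(\sigma_{s6}-c\,x_{26})\big)=\big(0,\ 0,\ \delta\alpha(1-c^2)\sigma_{h6}\big).
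\]
The complementary minor is $\det\Sigma_{27,34}$, which is nonzero and does not depend on $\gamma$. So this minor does not vanish on $W_\cm$ either.
\end{proof}

Since $W'$ is irreducible and strictly contains $W_\cm$, this proves part (c). Expanding $F$ gives a $2\times2$ determinant of $2\times2$ minors, so $F$ is a nested determinant of the kind studied for Gaussian models by Drton, Robeva, and Weihs \cite{DRW20}.

\begin{remark}
Attaching an eighth leaf to the edge $s\to p_1$ gives an outer-labeled planar level-2 network that is \emph{tree-child}, meaning that every non-leaf vertex has a child that is not a reticulation. The polynomial $F$ still vanishes on its variety. A point of $W'$ with $F\neq0$, extended by $x_{i8}=0$, satisfies all of its rank constraints. So rank constraints can fail to define the variety, even as a set, for tree-child networks too.
\end{remark}

\section{Discussion}\label{sec:discussion}

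Theorems~\ref{thm:pfaffian} and \ref{thm:grobner} show that the variety of a circular galled network depends only on a cyclic order and on the numbers $\kappa_\cn(A,B)$. This gives an exact test for containment of models. For level-1 networks, containment was studied under general equivariant models in \cite{CFGHS26}. The test below is specific to the CFN model, but it allows any level.

\begin{corollary}
Let $\cn$ be a weakly galled network compatible with the order $1,\dots,n$, and let $\cn'$ be any network on $[n]$. Then $U_{\cn'}\subseteq U_\cn$ if and only if this order is compatible with $\cn'$ and $\kappa_{\cn'}(A,B)\leq\kappa_\cn(A,B)$ for all disjoint intervals $A$ and $B$.
\end{corollary}

\begin{proof}
The variety $U_\cn$ is defined by the Pfaffian formula and by the conditions $\rk\Sigma_{A,B}\leq\kappa_\cn(A,B)$. By Theorem~\ref{thm:pfaffian}, the formula holds on $U_{\cn'}$ exactly when the order is compatible with $\cn'$. By Lemma~\ref{lem:rank}, the rank conditions hold on $U_{\cn'}$ exactly when the stated inequalities do.
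\end{proof}

Like the main theorem of \cite{CGHMN}, our results concern the affine patch containing the statistical model, and they do not give the homogeneous ideal of its projective closure. On the patch, the question of when covariances determine the distribution is settled for all binary networks, and the equations are found for all weakly galled networks with this property. We have not determined the ideals of the remaining circular networks. Theorem~\ref{thm:counter} shows that minors do not always suffice for them. The obstacle in our proof is that gluing at a hybrid leaf can turn a wide pair into one that is not wide, after which Lemma~\ref{lem:merge} no longer applies. It would be interesting to know whether minors, together with quartics like $F$, generate the ideal of every circular level-2 network.

\begin{thebibliography}{99}

\bibitem{CFGHS26}
M.~Casanellas, J.~Fern\'andez-S\'anchez, E.~Gross, B.~Hollering, and S.~Sullivant.
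\newblock Phylogenetic networks evolving under equivariant models.
\newblock arXiv:2612.22781, 2026.

\bibitem{CHM23}
A.~Conner, K.~Han, and M.~Micha{\l}ek.
\newblock Sullivant-Talaska ideal of the cyclic Gaussian graphical model.
\newblock arXiv:2308.05561, 2023.

\bibitem{CGHMN}
J.~Cummings, E.~Gross, B.~Hollering, S.~Martin, and I.~Nometa.
\newblock The Pfaffian structure of CFN phylogenetic networks.
\newblock arXiv:2312.07450, 2023.

\bibitem{CHM24}
J.~Cummings, B.~Hollering, and C.~Manon.
\newblock Invariants for level-1 phylogenetic networks under the Cavendar-Farris-Neyman model.
\newblock {\em Advances in Applied Mathematics}, 153:102633, 2024.

\bibitem{CIM98}
E.~B. Curtis, D.~Ingerman, and J.~A. Morrow.
\newblock Circular planar graphs and resistor networks.
\newblock {\em Linear Algebra and its Applications}, 283:115--150, 1998.

\bibitem{CSW17}
\'E.~Czabarka, L.~A. Sz\'ekely, and S.~Wagner.
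\newblock A tanglegram Kuratowski theorem.
\newblock arXiv:1708.00309, 2017.

\bibitem{DST95}
J.~A. De~Loera, B.~Sturmfels, and R.~R. Thomas.
\newblock Gr\"obner bases and triangulations of the second hypersimplex.
\newblock {\em Combinatorica}, 15:409--424, 1995.

\bibitem{DRW20}
M.~Drton, E.~Robeva, and L.~Weihs.
\newblock Nested covariance determinants and restricted trek separation in Gaussian graphical models.
\newblock {\em Bernoulli}, 26:2503--2540, 2020.

\bibitem{GBK78}
J.~Groeneveld, R.~J. Boel, and P.~W. Kasteleyn.
\newblock Correlation-function identities for general planar Ising systems.
\newblock {\em Physica A}, 93:138--154, 1978.

\bibitem{GL18}
E.~Gross and C.~Long.
\newblock Distinguishing phylogenetic networks.
\newblock {\em SIAM Journal on Applied Algebra and Geometry}, 2:72--93, 2018.

\bibitem{HAB25}
N.~Holtgrefe, E.~S. Allman, H.~Ba\~nos, L.~van Iersel, V.~Moulton, J.~A. Rhodes, and K.~Wicke.
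\newblock Distinguishing phylogenetic level-2 networks with quartets and inter-taxon quartet distances.
\newblock arXiv:2507.17308, 2025.

\bibitem{KP13}
J.~C.~M. Keijsper and R.~A. Pendavingh.
\newblock Reconstructing a phylogenetic level-1 network from quartets.
\newblock arXiv:1308.5206, 2013.

\bibitem{SS05}
B.~Sturmfels and S.~Sullivant.
\newblock Toric ideals of phylogenetic invariants.
\newblock {\em Journal of Computational Biology}, 12:204--228, 2005.

\bibitem{Sul07}
S.~Sullivant.
\newblock Toric fiber products.
\newblock {\em Journal of Algebra}, 316:560--577, 2007.

\bibitem{Sul09}
S.~Sullivant.
\newblock A Gr\"obner basis for the secant ideal of the second hypersimplex.
\newblock {\em Journal of Commutative Algebra}, 1:327--338, 2009.

\bibitem{Sul25}
S.~Sullivant.
\newblock Phylogenetic network models as graphical models.
\newblock arXiv:2507.23056, 2025.

\bibitem{STD10}
S.~Sullivant, K.~Talaska, and J.~Draisma.
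\newblock Trek separation for Gaussian graphical models.
\newblock {\em Annals of Statistics}, 38:1665--1685, 2010.

\end{thebibliography}

\end{document}
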